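\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newenvironment{pf}{\noindent\textbf{Proof.}~}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{ex}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{Optimal single-track Gray codes of length $2p$\\ by splitting subcubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a single-track Gray code, all coordinates follow the same cyclic
sequence, each with its own delay. Shi and Dai recently proved a
conjecture of Schwartz and Etzion: for every odd prime $p$, some binary
code of this kind has length $2p$ and the largest possible period,
$2^{2p}-4$. We give a short, self-contained proof. We list every
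relevant orbit twice in a union of disjoint subcubes, and halve the
subcubes until a single cycle remains.
\end{abstract}

\medskip
\noindent
{\bf Mathematics Subject Classification (2020):} 05C45, 05C70, 94A55.

\section{Introduction}\label{sec:introduction}

A cyclic binary Gray code is a cyclic list of distinct $n$-bit words in
which each step changes one bit. It is a \emph{single-track Gray code}
(STGC) if its $n$ coordinate sequences are cyclic shifts of one another.
Hiltgen, Paterson and Brandestini~\cite{HPB} introduced these codes for
rotary encoders whose heads all read the same track. The number of words,
called the period, is the number of positions that the encoder can
distinguish, so one wants it to be as large as possible.

Etzion and Paterson~\cite{EP} built long STGCs by ordering necklaces
and self-dual necklaces. They reached period $2^n-2n$ when $n\ge8$ is a
power of two, and Schwartz and Etzion~\cite{SE} showed that this is
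optimal. For odd prime $n$, Dzoba~\cite{Dzoba} obtained the optimal period
$2^n-2$ up to $n=47$. For $n=2p$ with $p$ an odd prime, Schwartz and Etzion
conjectured that self-dual necklaces yield period $2^{2p}-4$, and Shi
and Dai~\cite{SD} proved this. They change coordinates through $\Z/4\Z$
and encode the necklaces as arcs of a directed multigraph with restricted
transitions. Hall's theorem supplies the transitions at one exceptional
vertex. Fink's theorem~\cite{Fink} on matchings in hypercubes, applied at
every other vertex, then merges a family of circuits into an Euler circuit.

We give a simpler proof of the theorem of Shi and Dai. Rather than merge
circuits, we start with a connected family of subcubes and split them in
half, one at a time. A parity count shows that some split always keeps
the family connected, and when only edges remain we have the required
cycle. This removes the multigraph, its transition systems and the appeal
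to Fink's theorem. An explicit pairing of necklaces removes the appeal to
Hall's theorem. Finally, we choose the coordinates of the code only after
the cycle has been found, so that one formula replaces both changes of
coordinates in~\cite{SD}. No result from the literature is assumed.

Several ideas come from earlier work. From~\cite{SD} we keep the maps
$R$ and $S$ of Section~\ref{sec:orbits}, the $p$-dimensional cubes obtained
by fixing half of a word, and the choice between two closing steps. That
choice also appears, for prime lengths, in~\cite[Lemma~1]{Dzoba}. Our
necklace representatives are chosen by the block decomposition of Griggs,
Killian and Savage~\cite{GKS}. The splitting lemma is a version of a
theorem of Gregor~\cite{Gregor}, as explained in
Section~\ref{sec:splitting}. Forming a code from the successive images
of one path is the method of~\cite{EP}.

Section~\ref{sec:preliminaries} contains the definitions and the upper
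bound. We choose two words from each orbit in Section~\ref{sec:orbits}
and order the orbits in Section~\ref{sec:splitting}.
Section~\ref{sec:construction} proves the theorem and gives an example,
and Section~\ref{sec:conclusion} ends with a question.

\section{Preliminaries}\label{sec:preliminaries}

The \emph{weight} of a word $u\in\F_2^n$ is its number of ones, and
$\bar u$ is its complement. The set of rotations of $u$ is its
\emph{necklace}. Two words are \emph{adjacent} if they differ in exactly
one coordinate. A map that permutes the coordinates and complements a
fixed set of them is an \emph{isometry}; it is a bijection and preserves
adjacency. A \emph{subcube of dimension $d$} is the set of $2^d$ words
obtained by fixing the values of all but $d$ coordinates. Thus a subcube
of dimension one is a pair of adjacent words.

\begin{defi}\normalfont
Let $C_i$, $i\in\Z/P\Z$, be distinct words in $\F_2^n$, with $C_i$
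adjacent to $C_{i+1}$ for every $i$. They form an STGC of \emph{length} $n$
and \emph{period} $P$, with \emph{head positions} $h_0=0,h_1,\ldots,h_{n-1}$,
if
\[
 (C_i)_j=(C_{i+h_j})_0\qquad\text{for all $i$ and all $0\le j<n$.}
\]
\end{defi}

We include the proof of the known upper bound.

\begin{prop}[\cite{HPB,SE}]\label{prop:bound}
If $p$ is an odd prime, every STGC of length $2p$ has period
$P\le2^{2p}-4$.
\end{prop}

\begin{pf}
During one period, all $2p$ coordinates change the same number of times,
and this number is even. Each step changes one coordinate, so $4p\mid P$.
Hence $P$ is a multiple of $4$ different from $2^{2p}$, and
$P\le 2^{2p}$ because the words are distinct.
\end{pf}

\section{Orbits and their representatives}\label{sec:orbits}

From now on, fix an odd prime $p$ and put $r=(4^{p-1}-1)/p$. We write a
word of length $2p$ as a pair $(u,v)$ of words indexed by $\Z/p\Z$. The
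unit vectors of $\F_2^p$ are $e_i$, and $R$ is the rotation
$(Ru)_i=u_{i+1}$. The maps
\[
 R(u,v)=(Ru,Rv),\qquad S(u,v)=(v,\bar u)
\]
are commuting isometries of orders $p$ and $4$, and $S^2$ is
complementation. They generate a cyclic group $G$ of order $4p$.

Let $\Omega$ be the set of the $4^p-4$ pairs $(u,v)$ in which $u$ and $v$
are not both constant. It is invariant under $G$. Every nontrivial
subgroup of $G$ contains $R$ or $S^2$, and neither of these fixes a word
of $\Omega$. Hence $\Omega$ consists of $r$ orbits, each of size $4p$.
Note that $r$ is odd, since it divides $4^{p-1}-1$.

\subsection{Necklaces in adjacent pairs}

We first choose representatives for the necklaces of length $p$.

\begin{lem}\label{lem:necklaces}
There is a set $L\subset\F_2^p$, consisting of one word from each
nonconstant necklace, that can be partitioned into pairs of adjacent
words with $\{e_0,e_0+e_1\}$ as one of the pairs.
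\end{lem}

\begin{pf}
For a nonconstant word $u$, let $B(u)=\{i:u_{i-1}=0,\ u_i=1\}$. This is a
nonempty proper subset of $\Z/p\Z$, so its $p$ translates are distinct.
Among the sets of this form, choose one from each translation class,
including $\{0\}$. Let $L$ consist of the words $u$ for which $B(u)$ is a
chosen set. Rotating $u$ translates $B(u)$, so $L$ contains exactly one
rotation of each nonconstant word.

Fix a chosen set $B$, and cut $\Z/p\Z$ into the cyclic intervals that
start at the elements of $B$. Then $B(u)=B$ if and only if, on each
interval, $u$ has the form $1^k0^{\ell-k}$ with $0<k<\ell$, where $\ell$
is the length of that interval. Since $p$ is odd, some interval has odd
length $\ell$. Fix one, and pair the words with $B(u)=B$ by exchanging
\[
 k=1\leftrightarrow2,\quad 3\leftrightarrow4,\quad\ldots,\quad
 \ell-2\leftrightarrow\ell-1
\]
on this interval and leaving the other intervals unchanged. Paired words
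are adjacent, and $B=\{0\}$ gives the pair $\{e_0,e_0+e_1\}$.
\end{pf}

\subsection{Two words from each orbit}

Let $V$ be the set of words of even weight in $L$, and put
\begin{equation}\label{eq:W}
 W=(\F_2^p\times V)\cup(L\times\{0\})\subset\Omega .
\end{equation}

\begin{lem}\label{lem:two}
Every $G$-orbit in $\Omega$ contains exactly two words of $W$.
\end{lem}

\begin{pf}
Such an orbit is the union of two orbits of the subgroup
$H=\langle R,S^2\rangle$. We show that each of them meets $W$ once.
Complementing a word of odd length changes the parity of its weight. So
in an $H$-orbit, the words whose second half has even weight are the
rotations of a single word $(u,v)$, and only these can lie in $W$. If
$v\ne0$, then $v$ is nonconstant, and exactly one rotation moves it into
$V$. If $v=0$, then $u$ is nonconstant, and exactly one rotation moves it
into $L$.
\end{pf}

\section{Subcube partitions and splitting}\label{sec:splitting}

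The set $W$ is now partitioned in two ways: into pairs by the orbits, and
into subcubes by \eqref{eq:W} and Lemma~\ref{lem:necklaces}. We refine
the second partition until the two together form a cycle.

\subsection{Splitting a subcube}

A family of subsets of a set $W$ defines a graph on $W$, in which two
elements are joined if they lie in a common member. We call the family
\emph{connected} if this graph is connected.

\begin{lem}\label{lem:split}
Let $W$ be any subset of $\F_2^n$. Let $\mathcal P$ be a partition of $W$
into pairs, and let $\mathcal C$ be a partition of $W$ into subcubes of
positive dimension. If $\mathcal P\cup\mathcal C$ is connected, then
$\mathcal C$ can be refined to a partition $\mathcal M$ into pairs of
adjacent words such that $\mathcal P\cup\mathcal M$ is connected.
\end{lem}

\begin{pf}
Suppose that $Q\in\mathcal C$ has dimension at least two. Take $x\in Q$,
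and let $K$ be its component in the graph of
$\mathcal P\cup(\mathcal C\setminus\{Q\})$. Then $K$ is a union of members
of $\mathcal P$, and $K\setminus Q$ is a union of members of $\mathcal C$.
Both sets have even size, so $K\cap Q$ contains a word $y\ne x$.

Replace $Q$ by its two halves along a coordinate in which $x$ and $y$
differ. The halves are subcubes of positive dimension, and a path from
$x$ to $y$ in $K$ links them. All words of $Q$ thus stay in one component,
so the family stays connected. Repeat until every subcube has dimension one.
\end{pf}

For $W=\F_2^n$, this statement is due to Gregor~\cite{Gregor}, and it
extends the theorem of Fink~\cite{Fink}. Fink's induction also uses a
separating coordinate and a parity count. Here they serve only to preserve
connectedness, as in the vertex-splitting arguments for Eulerian
graphs~\cite{Fleischner}.

\subsection{A path through all orbits}

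We return to the set $W$ of \eqref{eq:W}.

\begin{prop}\label{prop:path}
There are words $y_0,\ldots,y_{r-1}$, one from each $G$-orbit in $\Omega$,
such that consecutive words are adjacent, $y_0=(e_0+e_1,0)$, and
$y_{r-1}$ lies in the orbit of $(e_0,0)$.
\end{prop}

\begin{pf}
Let $\mathcal P$ pair the two words of $W$ in each orbit
(Lemma~\ref{lem:two}). Let $\mathcal C$ consist of the large subcubes
$\F_2^p\times\{v\}$ for $v\in V$, and the small subcubes
$\{u,u'\}\times\{0\}$ for the pairs $\{u,u'\}$ of
Lemma~\ref{lem:necklaces}. For $u\in V$ and $v\in V\cup\{0\}$, the words
\[
 (u,v)\quad\text{and}\quad S^{-1}(u,v)=(\bar v,u)
\]
both lie in $W$, so they form a pair of $\mathcal P$. Taking $v\in V$
links any two large subcubes. Taking $v=0$ links each small subcube to a
large one, because one of two adjacent words has even weight. Hence
$\mathcal P\cup\mathcal C$ is connected.

Let $\mathcal M$ be given by Lemma~\ref{lem:split}. It contains every
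small subcube, and in particular $\{(e_0,0),(e_0+e_1,0)\}$. The perfect
matchings $\mathcal P$ and $\mathcal M$ have a connected union, so they
form one alternating cycle. Opening the cycle at that pair lists $W$ as
\[
 (e_0+e_1,0)=w_0,\ w_0',\ w_1,\ w_1',\ \ldots,\ w_{r-1},\ w_{r-1}'=(e_0,0),
\]
where $w_i$ and $w_i'$ share an orbit and $w_i'$ is adjacent to $w_{i+1}$.
Put $y_0=w_0$. Given $y_i$ in the orbit of $w_i$, with $i<r-1$, write
$y_i=\gamma w_i'$ with $\gamma\in G$ and put $y_{i+1}=\gamma w_{i+1}$.
Since $\gamma$ is an isometry, $y_{i+1}$ is adjacent to $y_i$.
\end{pf}

\section{Construction and example}\label{sec:construction}

Fix a path $y_0,\ldots,y_{r-1}$ as in Proposition~\ref{prop:path}. Its
$4p$ images under $G$ partition $\Omega$, and we now join them end to end.

\subsection{The closing step}

The images will form a single cycle if we pass from each to the next by
a generator of $G$.

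\begin{lem}\label{lem:closing}
There is an element $g=R^aS^b$, with $p\nmid a$ and $b$ odd, such that
$y_{r-1}$ is adjacent to $gy_0$.
\end{lem}

\begin{pf}
Write $y_{r-1}=R^cS^b(e_0,0)$. This word has even weight, since $y_0$ has
even weight and $r-1$ is even. As $R$ preserves the weight and $S$ changes
its parity, $b$ is odd. The word $(e_0,0)$ is adjacent both to
$y_0=(e_0+e_1,0)$ and to $Ry_0=(e_{-1}+e_0,0)$. Hence $y_{r-1}$ is adjacent
to $R^aS^by_0$ for both $a=c$ and $a=c+1$, and $p$ does not divide both.
\end{pf}

\subsection{The main theorem}

It remains to read the coordinates in the order given by $g$.

\begin{thm}[Shi and Dai~\cite{SD}]\label{thm:main}
For every odd prime $p$, the maximum period of a binary STGC of length
$2p$ is $P=2^{2p}-4=4pr$, where $r=(4^{p-1}-1)/p$. It is attained by a code
whose head positions are $h_j=jr$ for $0\le j<2p$.
\end{thm}

\begin{pf}
Take $g=R^aS^b$ from Lemma~\ref{lem:closing}, and extend the path by the
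rule $y_{i+r}=gy_i$. Consecutive words are still adjacent. Since $g$
generates $G$, the sequence has period $4pr=P$ and visits each word of
$\Omega$ once per period.

Let $f(u,v)=u_0$, and define
\begin{equation}\label{eq:Phi}
 \Phi(y)=\bigl(f(y),\,f(gy),\,\ldots,\,f(g^{2p-1}y)\bigr).
\end{equation}
For $y=(u,v)$, the bit $f(g^jy)$ is $u_{aj}$, $v_{aj}$, $\bar u_{aj}$ or
$\bar v_{aj}$, according as $bj\equiv0,1,2$ or $3\pmod4$. Since $p\nmid a$
and $b$ is odd, the pair $(aj\bmod p,\ bj\bmod2)$ takes each of its $2p$
values once for $0\le j<2p$. So $\Phi$ reads each coordinate of $y$ exactly
once, and it is an isometry. The words $C_i=\Phi(y_i)$ therefore form a
cyclic Gray code of period $P$, and
\[
 (C_i)_j=f(g^jy_i)=f(y_{i+jr})=(C_{i+jr})_0 .
\]
This is an STGC with head positions $jr$. By
Proposition~\ref{prop:bound}, no larger period is possible.
\end{pf}

The code also has the form that Schwartz and Etzion asked for. Since
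$g^{2p}=S^2$ is complementation, \eqref{eq:Phi} gives $C_{i+r}=TC_i$, where
\[
 T(x_0,\ldots,x_{2p-1})=(x_1,\ldots,x_{2p-1},\bar x_0).
\]
Thus the codewords are the cyclic windows of length $2p$ of the $r$
self-dual words $(C_i,\bar C_i)$, $0\le i<r$, each of which has $4p$
distinct rotations.

\subsection{An example}

In the smallest case, three splits suffice.

\begin{ex}\normalfont
For $p=3$ we have $r=5$, $L=\{100,110\}$ and $V=\{110\}$. Abbreviate the
word $(u,110)$ of the large subcube to $u$. The pairs of $\mathcal P$ are
\begin{gather*}
 \{000,(100,000)\},\quad \{111,(110,000)\},\\
 \{001,110\},\quad \{010,011\},\quad \{100,101\}.
\end{gather*}
The words $000$ and $111$ are linked through the small subcube, so we may
split along coordinate $0$. The last two pairs then let us split both
halves along coordinate $2$. The resulting path is
\[
 (110,000),\ (110,010),\ (010,010),\ (010,110),\ (000,110).
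\]
We may take $g=RS$, so that
$\Phi(u,v)=(u_0,v_1,\bar u_2,\bar v_0,u_1,v_2)$. The code has period $60$
and begins
\[
 \texttt{101110},\ \texttt{111110},\ \texttt{011110},\
 \texttt{011010},\ \texttt{011000},\ \texttt{011100}=TC_0,\ \ldots
\]
\end{ex}

\section{Conclusion and open problem}\label{sec:conclusion}

We have proved the theorem of Shi and Dai from first principles. The
orbits are ordered by a single operation, the halving of a subcube, and
the only property that has to be maintained is connectedness.

The same operation may be useful for odd prime length $p$, where it is
open whether period $2^p-2$ is always attained. Let $L_0$ and $L_1$ be
two sets of representatives of the nonconstant necklaces, each partitioned
into subcubes of positive dimension. Suppose that the two induced
partitions of the necklaces together form a connected family. Then
Lemma~\ref{lem:split}, applied to $(L_0\times\{0\})\cup(L_1\times\{1\})$,
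gives a cyclic order of these necklaces in which neighbours have adjacent
representatives. By~\cite[Lemma~1]{Dzoba}, such an order yields an STGC of
period $2^p-2$. Do such partitions exist for every odd prime $p$?

\end{document}
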